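\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Pointed Hopf actions on fields via the adjoint action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Etingof and Walton, of the coradically graded pointed Hopf algebras of type A$_1^{\times\theta}$ and of rank two that act inner faithfully on a field. The action is realized as an adjoint action. Each quantum Serre element then acts by a single binomial, and the root vector relations hold automatically. The resulting criterion applies to finite Cartan type in every rank and needs no computer calculation. We also recover the accompanying results on liftings and on twists of small quantum groups, correcting one count.
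\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the main results of Etingof and Walton \cite{EW2} on pointed Hopf actions on fields. The base field $\kk$ is algebraically closed of characteristic zero. We use their terminology.

\begin{definition}
An action of a Hopf algebra is \emph{inner faithful} if no nonzero Hopf ideal acts by zero. The Hopf algebra is \emph{Galois-theoretical} if some field extension of $\kk$ is an inner faithful module algebra over it.
\end{definition}

Examples were collected in \cite{EW1}, and the classification was taken up in \cite{EW2}. The argument there finds the action of a skew-primitive element by solving a recursion that involves a 2-cocycle. It then tests the defining relations by expanding them in the group algebra, by computer in types B$_2$ and G$_2$, and takes the remaining existence statements from \cite{EW1}. Here one argument covers all types, and no result of \cite{EW1} or \cite{EW2} is used.

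\begin{hypothesis}\label{hyp}
Unless stated otherwise, $H$ is a finite-dimensional pointed Hopf algebra with $\gr H\cong\mf B(V)\#\kk G$ of finite Cartan type $(a_{ij})$. It is generated by $G$ and $(g_i,1)$-skew-primitive elements $x_1,\dots,x_\theta$ with $gx_i=\chi_i(g)x_ig$. Put $q_{ij}=\chi_j(g_i)$, and let $n_i$ be the order of $q_{ii}$. Either the type is A$_1^{\times\theta}$, or every $n_i$ is odd, and is prime to $3$ on components of type G$_2$.
\end{hypothesis}

Write $H'$ for the Hopf subalgebra generated by the $g_i$ and the $x_i$. Part (a) of the first theorem is the central result of \cite{EW2}. Part (b) is what shortens everything that follows.

\begin{theorem}[Theorem~\ref{thm:action}]
Let $G$ act faithfully on a field $L$, and put $U=\kk\langle x_1,\dots,x_\theta\rangle\#\kk G$.
\begin{enumerate}
\item[(a)] The extensions of this action to $U$ are given by $x_i\mapsto w_i(1-g_i)$, where $w_i\in L$ has weight $\chi_i$.
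\item[(b)] A $(g,1)$-skew-primitive polynomial $P(x_1,\dots,x_\theta)$ then acts as $P(w_1,\dots,w_\theta)(1-g)$.
\end{enumerate}
\end{theorem}

This leads to a criterion in arbitrary rank. Apart from type A$_1^{\times\theta}$, the classification in ranks above two was left open in \cite{EW2}.

\begin{theorem}[Theorem~\ref{thm:criterion}]
A coradically graded $H$ is Galois-theoretical if and only if
\begin{enumerate}
\item[(C1)] $g_i^{n_i}=1$ for all $i$, and
\item[(C2)] for all $i\ne j$, either $g_i^{1-a_{ij}}g_j=1$ or the scalar
\[
c_{ij}:=\prod_{t=0}^{-a_{ij}}(1-q_{ii}^{\,t}q_{ij})
\]
is zero.
\end{enumerate}
\end{theorem}

The two classification theorems of \cite{EW2} follow by solving (C1) and (C2).

\begin{theorem}[Theorems~\ref{thm:A1} and~\ref{thm:rank2}]
Let $H$ be coradically graded.
\begin{enumerate}
\item[(a)] In type A$_1^{\times\theta}$, $H$ is Galois-theoretical if and only if $H'$ is a tensor product of Taft algebras, Nichols Hopf algebras $E(t)$, and book algebras $\mathbf h(\zeta,1)$.
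\item[(b)] In type A$_2$, B$_2$ or G$_2$, numbered so that $a_{12}=-1$, $H$ is Galois-theoretical if and only if $H'$ is either a twist of a small quantum Borel algebra of adjoint type with $q_{12}=1$ or $q_{21}=1$, or an algebra of dimension $3^4$, $5^5$ or $7^7$, respectively, with $g_1^2g_2=1$.
\end{enumerate}
\end{theorem}

Several ingredients are known. It is folklore that a $\sigma$-derivation of a field is inner when $\sigma\ne1$. The closest earlier work after \cite{EW2} is that of Etingof and Negron \cite{EN}. They show that skew-primitive elements act on central simple algebras by inner skew derivations, and they construct actions on division algebras from adjoint actions. To handle root vectors they use the structure of the subalgebra generated by their powers, whereas we need only their degrees. We use instead the vanishing of derivations on algebraic extensions, which served in \cite{EW1} to compute invariants. Evaluating Serre relations on commuting variables, and twisting to make the result vanish, goes back to Sevostyanov \cite{Se}. Our criterion is an explicit form of the relation-by-relation test in \cite[Section~3.2]{EW2}, and the graph arguments in Sections~\ref{sec:A1}, \ref{sec:lifts} and~\ref{sec:small} are adapted from that paper.

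Section~\ref{sec:background} records the standard facts that we quote. The main proof occupies Sections~\ref{sec:prelim}--\ref{sec:rank2}. Sections~\ref{sec:lifts} and~\ref{sec:small}, on which it does not depend, derive the results of \cite{EW2} on liftings and on small quantum groups. One of these needs a correction for roots of unity of order $3$, $5$ and $7$; see Remark~\ref{rem:count}. Section~\ref{sec:further} indicates what remains.

\section{Background material}\label{sec:background}

The following notation is fixed throughout.

\medskip
\begin{tabular}{rl}
$G$ & a finite group, with central elements $g_1,\dots,g_\theta$\\
$\chi_i$ & characters $G\to\kk^\times$, with $q_{ii}\ne1$\\
$G'$ & the subgroup generated by the $g_i$\\
$I_{g,\chi}$ & the set of $i$ with $(g_i,\chi_i)=(g,\chi)$\\
$T$ & the free algebra $\kk\langle x_1,\dots,x_\theta\rangle$\\
$U$ & $T\#\kk G$, with $gx_i=\chi_i(g)x_ig$ and $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$\\
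$g_P,\ \chi_P$ & $\prod g_i^{p_i}$ and $\prod\chi_i^{p_i}$, for $P\in T$ homogeneous of multidegree $(p_i)$\\
$L$ & a field containing $\kk$, on which $G$ acts by $\kk$-automorphisms\\
$L_\chi$ & the set of $w\in L$ with $g(w)=\chi(g)w$ for all $g\in G$
\end{tabular}
\medskip

\noindent The \emph{length} of $P$ is $\sum p_i$. We allow nonabelian $G$ only to cover the rank one theorem. This is harmless, since a Nichols algebra depends only on the matrix $(q_{ij})$.

\subsection{Hopf algebra actions}
An \emph{action} on an algebra means a module algebra structure.

\begin{lemma}[{\cite[Theorem~4.1]{BB}}]\label{lem:BB}
A module over a pointed Hopf algebra is inner faithful if and only if, for every grouplike $g$, no nonzero $(g,1)$-skew-primitive element acts by zero.
\end{lemma}

In particular, $G$ acts faithfully in an inner faithful action.

\subsection{Pointed Hopf algebras of finite Cartan type}
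Finite Cartan type means that $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type. For homogeneous $P$ put $\ad_c(x_i)(P)=x_iP-\chi_P(g_i)Px_i$. The \emph{Serre elements} are
\[
s_{ij}=\ad_c(x_i)^{1-a_{ij}}(x_j),\qquad i\ne j.
\]
If $P=s_{ij}$ or $P=x_i^{n_i}$, then $P$ is $(g_P,1)$-skew-primitive in $U$, with no restriction on the $n_i$. This follows from \cite[A.1]{AS2} and the $q$-binomial formula.

Write $\mf B(V)=T/\cI$. The ideal $\cI$ is a graded coideal for the braided coproduct of $T$. Hence a homogeneous $P\in\cI$ of length $\ell$ satisfies
\begin{equation}\label{eq:coideal}
\Delta(P)-P\otimes1-g_P\otimes P\ \in\ \cI_{<\ell}\,U\otimes U+U\otimes\cI_{<\ell},
\end{equation}
where $\cI_{<\ell}$ is the part of $\cI$ of length less than $\ell$.

\begin{theorem}[{\cite[Theorem~5.1]{AS3}; \cite[Section~3]{AS1} for A$_1^{\times\theta}$}]\label{thm:AS}
Under Hypothesis~\ref{hyp}, $n_i$ is constant on each component of the Dynkin diagram. The ideal $\cI$ is generated by the $s_{ij}$ and by one element $x_\alpha^{n}$ for each positive root $\alpha$. Here $x_\alpha$ is homogeneous of multidegree $\alpha$, and $n$ is the value of $n_i$ on the component of $\alpha$. The dimension of $\mf B(V)$ is the product of these numbers $n$ over all $\alpha$.
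\end{theorem}

A \emph{lifting} is a Hopf algebra $H$ with $\gr H\cong\mf B(V)\#\kk G$; this includes $\mf B(V)\#\kk G$ itself. Every lifting is a quotient of $U$. Its space of $(g,1)$-skew-primitive elements is $\kk(1-g)\oplus\bigoplus_{g_i=g}\kk x_i$. See \cite[Section~5]{AS1} and \cite[Section~2]{EN}.

\subsection{Twists}\label{sub:twists}
We recall the following from \cite[Section~2]{AS2}. Let $G$ be abelian. Up to gauge equivalence, a twist for $\kk G$ has the form $J=\sum\sigma(\chi,\psi)\mathbf 1_\chi\otimes\mathbf 1_\psi$ for a bicharacter $\sigma$ of $\widehat G$. The gauge classes correspond bijectively to the alternating bicharacters $b(\chi,\psi)=\sigma(\chi,\psi)/\sigma(\psi,\chi)$.

Suppose $x$ is $(g,1)$-skew-primitive of weight $\chi$. Then $xu_\chi$ is $(g^J,1)$-skew-primitive for the coproduct $J^{-1}\Delta(\cdot)J$, where $u_\chi,g^J\in G$ are defined by
\[
\psi(u_\chi)=\sigma(\chi,\psi),\qquad \psi(g^J)=\psi(g)\,b(\chi,\psi)\qquad(\psi\in\widehat G).
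\]
The twist of $\mf B(V)\#\kk G$ is the bosonized Nichols algebra with data $(g_i^J,\chi_i)$. Thus twisting multiplies $q_{ij}$ by $b(\chi_i,\chi_j)$.

\section{Preliminary results on module fields}\label{sec:prelim}

\subsection{Actions of $U$}
Hypothesis~\ref{hyp} is not needed for the first theorem.

\begin{theorem}\label{thm:action}
Let $G$ act faithfully on $L$.
\begin{enumerate}
\item[(a)] The extensions of this action to an action of $U$ are exactly those given by
\[
x_i\mapsto w_i(1-g_i),\qquad w_i\in L_{\chi_i}.
\]
\item[(b)] A $(g,1)$-skew-primitive $P\in T$ acts as $P(w)(1-g)$, where $P(w)\in L$ is the value of $P$ at $x_i=w_i$. In particular,
\begin{equation}\label{eq:power}
x_i^{n_i}\mapsto w_i^{n_i}\bigl(1-g_i^{n_i}\bigr),
\end{equation}
and, in Cartan type,
\begin{equation}\label{eq:serre}
s_{ij}\mapsto c_{ij}\,w_i^{1-a_{ij}}w_j\,\bigl(1-g_i^{1-a_{ij}}g_j\bigr).
\end{equation}
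So if each $g_i$ has order $n_i$, then (a) also lists the extensions to the Hopf algebra $H(G,\underline g,\underline\chi)=U/(x_1^{n_1},\dots,x_\theta^{n_\theta})$.
\item[(c)] The operators $x_i$, $i\in I_{g,\chi}$, are linearly independent over $\kk$ if and only if the corresponding $w_i$ are. One can choose the $w_i$ so that this holds for all $(g,\chi)$.
\item[(d)] The invariants of $U$ are $L^G$, and those of the subalgebra generated by $G'$ and the $x_i$ are $L^{G'}$. The field $L$ is Galois over both.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b). Suppose $U$ acts. Expanding $x_i\cdot(ab)=x_i\cdot(ba)$ gives
\[
(x_i\cdot a)\,(b-g_i(b))=(x_i\cdot b)\,(a-g_i(a)).
\]
Since $g_i\ne1$, we can fix $b$ with $g_i(b)\ne b$. Then $x_i$ acts as $w_i(1-g_i)$ with $w_i=(x_i\cdot b)/(b-g_i(b))$. The relation $gx_ig^{-1}=\chi_i(g)x_i$ says that $w_i\in L_{\chi_i}$.

Conversely, take any $w_i\in L_{\chi_i}$. There is an algebra map $\varphi$ from $U$ to the skew group algebra $L\#G$ with $\varphi(g)=g$ and $\varphi(x_i)=w_i$. The adjoint action
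\[
h\cdot a=\sum\varphi(h_1)\,a\,\varphi(S(h_2))
\]
makes $L\#G$ a $U$-module algebra. For $a\in L$ we have $g\cdot a=g(a)$. If $P\in T$ is $(g,1)$-skew-primitive, then $S(P)=-g^{-1}P$, so
\[
P\cdot a=P(w)\,a-gag^{-1}P(w)=P(w)\,(a-g(a)).
\]
Taking $P=x_i$ shows that $L$ is stable and carries the action in (a). The general case is (b). Finally, as the $w_i$ commute, applying $\ad_c(x_i)$ to $P$ multiplies $P(w)$ by $(1-\chi_P(g_i))w_i$. This gives \eqref{eq:serre}.

(c). The element $\sum a_ix_i$ acts as $(\sum a_iw_i)(1-g)$, which proves the equivalence. The space $L_\chi$ contains the image of $\sum_h\chi(h)^{-1}h$, so it is nonzero by Dedekind's lemma. It is a vector space over $L^G$. Moreover $\dim_\kk L^G=\infty$, because $L\ne\kk$ and $L$ is finite over $L^G$. Hence $\dim_\kk L_\chi=\infty$.

(d). Each $x_i$ kills $L^{g_i}$. Now apply Artin's theorem.
\end{proof}

\begin{lemma}\label{lem:faithful}
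Let a lifting $H$ act on $L$, with $G$ acting faithfully. The action is inner faithful if and only if, for each $(g,\chi)$, the elements $w_i$, $i\in I_{g,\chi}$, are linearly independent over $\kk$. In that case every $w_i$ is transcendental over $\kk$.
\end{lemma}

\begin{proof}
The element $a_0(1-g)+\sum_{g_i=g}a_ix_i$ acts as $(a_0+\sum a_iw_i)(1-g)$. The sum of the spaces $L_\chi$ is direct, and no $\chi_i$ is trivial. So the first claim follows from Lemma~\ref{lem:BB}. A nonzero $w_i$ is moved by $g_i$, so it lies outside the algebraically closed field $\kk$.
\end{proof}

\subsection{The relations of the Nichols algebra}

\begin{proposition}\label{prop:ideal}
Let $U$ act as in Theorem~\ref{thm:action}, with all $w_i\ne0$. Then $\cI$ acts by zero if and only if \textup{(C1)} and \textup{(C2)} hold.
\end{proposition}

\begin{proof}
By \eqref{eq:power} and \eqref{eq:serre}, the two conditions say exactly that the $x_i^{n_i}$ and the $s_{ij}$ act by zero. Assume that they hold. Each remaining generator $P=x_\alpha^n$ of $\cI$ has $g_P=1$ by (C1).

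Suppose some such $P$ acts nontrivially, and choose one of least length $\ell$. Then $\cI_{<\ell}$ acts by zero, so \eqref{eq:coideal} shows that $P$ acts as a derivation of $L$. This derivation kills $L^G$, since every $x_i$ does. But $L$ is separable algebraic over $L^G$, so the derivation is zero, a contradiction.
\end{proof}

\begin{theorem}\label{thm:criterion}
The Hopf algebra $H=\mf B(V)\#\kk G$ is Galois-theoretical if and only if \textup{(C1)} and \textup{(C2)} hold. It then acts inner faithfully on every field on which $G$ acts faithfully. Moreover, $H$ is Galois-theoretical if and only if $H'$ is.
\end{theorem}

\begin{proof}
In an inner faithful action all $w_i$ are nonzero, so Proposition~\ref{prop:ideal} gives (C1) and (C2). Conversely, let $G$ act faithfully on $L$, for example on $\kk(t_g:g\in G)$ by permuting the variables. Choose independent $w_i$ by Theorem~\ref{thm:action}(c). The action of $U$ descends to $H$ by Proposition~\ref{prop:ideal}, and it is inner faithful by Lemma~\ref{lem:faithful}. The last claim holds because $H'=\mf B(V)\#\kk G'$ and the two conditions involve only $G'$.
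\end{proof}

\begin{remark}\label{rem:factors}
The first and last factors of $c_{ij}$ are $1-q_{ij}$ and $1-q_{ji}^{-1}$. So if $q_{ij}=1$ or $q_{ji}=1$, then (C2) holds for both $(i,j)$ and $(j,i)$.
\end{remark}

\section{The coradically graded case, type A$_1^{\times\theta}$}\label{sec:A1}

Let $\zeta$ have order $n\ge2$. The following algebras $\mf B(V)\#\kk G$ have $G=\langle g\rangle\cong\Z/n$ and $\chi_i(g)=\zeta$ for all $i$:
\begin{itemize}
\item the Taft algebra $T(n,\zeta)$, with $\theta=1$ and $g_1=g$;
\item the book algebra $\mathbf h(\zeta,1)$, with $\theta=2$, $g_1=g$ and $g_2=g^{-1}$;
\item the Nichols Hopf algebra $E(t)$, with $n=2$, $\theta=t$ and all $g_i=g$.
\end{itemize}

\subsection{Rank one}
By \cite[Theorem~1(a)]{KR}, a finite-dimensional pointed Hopf algebra of rank one is $U/(x_1^{n_1}-\mu(1-g_1^{n_1}))$, with $\theta=1$ and $\mu\in\kk$. It need not be graded, and $G$ need not be abelian.

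\begin{theorem}
Such a Hopf algebra $H$ is Galois-theoretical if and only if $H'$ is a Taft algebra.
\end{theorem}

\begin{proof}
The algebra $H'$ is a Taft algebra exactly when $g_1^{n_1}=1$, and then Theorem~\ref{thm:criterion} applies to $H$. Conversely, in an inner faithful action \eqref{eq:power} gives $(w_1^{n_1}-\mu)(1-g_1^{n_1})=0$. Since $w_1$ is transcendental, $g_1^{n_1}=1$.
\end{proof}

\subsection{Quantum linear spaces}

\begin{theorem}\label{thm:A1}
Let $H$ be coradically graded of type A$_1^{\times\theta}$. Then $H$ is Galois-theoretical if and only if $H'$ is a tensor product of algebras $T(n,\zeta)$, $\mathbf h(\zeta,1)$ and $E(t)$.
\end{theorem}

\begin{proof}
Here $q_{ij}q_{ji}=1$ for $i\ne j$, and (C2) says that $q_{ij}=1$ or $g_ig_j=1$. The listed tensor products satisfy (C1) and (C2), which proves one direction.

Conversely, assume (C1) and (C2), and join $i\ne j$ by an edge if $q_{ij}\ne1$. Along an edge $g_j=g_i^{-1}$, so
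\begin{equation}\label{eq:edge}
q_{ij}=q_{ji}^{-1}=q_{ii},\qquad q_{ii}q_{jj}=1.
\end{equation}
If $j$ is joined to distinct vertices $i$ and $l$, then $g_l=g_i$. Hence $q_{li}=q_{ii}\ne1$, so $l$ is joined to $i$, and $g_i^2=1$. Thus a component with at least three vertices has all its $g_i$ equal to one involution, and it generates some $E(t)$. By (C1) and \eqref{eq:edge}, a component with one or two vertices generates a Taft algebra or a book algebra.

The $g_i$ of a component $C$ generate a cyclic group $G_C$. For $i\in C$, the character $\chi_i$ is faithful on $G_C$ and trivial on the groups of the other components. So $G'$ is the direct product of the $G_C$. Generators from different components commute, so the presentation of $H'$ is that of the tensor product.
\end{proof}

\section{The coradically graded case, rank two}\label{sec:rank2}

In type A$_1\times{}$A$_1$, Theorem~\ref{thm:A1} says that $H$ is Galois-theoretical exactly when $H'$ is $T(n,\zeta)\otimes T(n',\zeta')$, $E(2)$ or $\mathbf h(\zeta,1)$.

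In types A$_2$, B$_2$, G$_2$, number the vertices so that $a_{12}=-1$ and $a_{21}=-r$, with $r=1,2,3$, respectively. Put $n=n_1=n_2$ and $(d_1,d_2)=(r,1)$. The Cartan condition reads
\begin{equation}\label{eq:cartan}
q_{12}q_{21}=q_{11}^{-1}=q_{22}^{-r}.
\end{equation}
For $q$ of order $n$, let $\widetilde u_q^{\ge0}(\mf g)$ be the small quantum Borel algebra of adjoint type. It is the algebra $\mf B(V)\#\kk G$ with braiding matrix $(q^{d_ia_{ij}})$ in which $\chi_1,\chi_2$ form a basis of $\widehat G\cong(\Z/n)^2$.

\begin{theorem}\label{thm:rank2}
Let $H$ be coradically graded of type A$_2$, B$_2$ or G$_2$. Then $H$ is Galois-theoretical if and only if $g_1^n=g_2^n=1$ and one of the following holds.
\begin{enumerate}
\item[(i)] $q_{12}=1$ or $q_{21}=1$. In this case $H'$ is a twist of $\widetilde u_q^{\ge0}(\mf g)$.
\item[(ii)] $g_1^2g_2=1$. In this case $n=2r+1$, and $H'$ is given by
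\[
G'=\langle g\rangle\cong\Z/n,\qquad g_1=g,\quad g_2=g^{-2},\qquad \chi_1(g)=\chi_2(g)=\zeta,
\]
where $\zeta$ has order $n$. So $q_{12},q_{21}\ne1$, and $\dim H'$ is $3^4$, $5^5$ or $7^7$, respectively.
\end{enumerate}
\end{theorem}

Every $\zeta$ of order $2r+1$ occurs in (ii), as these data satisfy \eqref{eq:cartan}. The resulting algebras are the members of the families in \cite[Theorem~1.3(ii)--(iv)]{AS2} with $g_1^2g_2=1$.

\begin{proof}
By Theorem~\ref{thm:criterion}, we may assume (C1) and must decide when (C2) holds. Since $c_{12}=(1-q_{12})(1-q_{21}^{-1})$, condition (C2) for the pair $(1,2)$ says exactly that (i) or (ii) holds. It remains to check that each case implies (C2) for $(2,1)$, and to identify $H'$.

In case (ii), put $\zeta=q_{11}$. From $g_2=g_1^{-2}$ and \eqref{eq:cartan} we get, in turn,
\[
q_{21}=\zeta^{-2},\qquad q_{12}=\zeta,\qquad q_{22}=q_{12}^{-2}=\zeta^{-2},\qquad \zeta^{2r+1}=1.
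\]
As $2r+1$ is prime, $n=2r+1$. Therefore $g_2^{r+1}g_1=g_1^{-n}=1$, which is (C2) for $(2,1)$. The dimension follows from Theorem~\ref{thm:AS}, as there are $3$, $4$ or $6$ positive roots.

In case (i), (C2) holds by Remark~\ref{rem:factors}. The matrix $(q_{ij})$ is triangular with diagonal entries of order $n$, and $|G'|\le n^2$. So $\chi_1,\chi_2$ form a basis of $\widehat{G'}\cong(\Z/n)^2$. Since $n$ is odd, we can write $q_{22}=q^2$ with $q$ of order $n$. By \eqref{eq:cartan}, the bicharacter defined by $b(\chi_i,\chi_j)=q^{d_ia_{ij}}q_{ij}^{-1}$ is alternating. Twisting $H'$ by it gives $\widetilde u_q^{\ge0}(\mf g)$.
\end{proof}

\section{Liftings in type A$_1^{\times\theta}$ and in rank two}\label{sec:lifts}

\subsection{Type A$_1^{\times\theta}$}
By \cite[Theorem~5.5]{AS1}, a lifting $H$ is the quotient of $U$ by relations
\[
x_i^{n_i}=\mu_i(1-g_i^{n_i}),\qquad x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)\quad(i<j),
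\]
where $\lambda_{ij}=0$ unless $g_ig_j\ne1$ and $\chi_i\chi_j=1$. Call $i,j$ \emph{linked} if $\lambda_{ij}\ne0$. For $\zeta$ of order $n$, the algebra $u'_\zeta(\mf{gl}_2)$ is the lifting with $G=\langle g_1\rangle\times\langle g_2\rangle\cong(\Z/n)^2$, $\chi_1(g_1)=\chi_1(g_2)=\zeta$, $\chi_2=\chi_1^{-1}$ and $\lambda_{12}=1$.

\begin{theorem}\label{thm:liftA1}
The lifting $H$ is Galois-theoretical if and only if $H'$ is the quotient, by a group of central grouplike elements, of a tensor product of algebras $T(n,\zeta)$, $\mathbf h(\zeta,1)$, $E(t)$ and $u'_\zeta(\mf{gl}_2)$.
\end{theorem}

\begin{proof}
Again join $i\ne j$ if $q_{ij}\ne1$. Linked vertices are joined, since $q_{ij}=q_{ii}^{-1}$. We first show that $H$ is Galois-theoretical if and only if
\begin{itemize}
\item[$(*)$] (C1) holds, joined vertices are linked or satisfy $g_ig_j=1$, and each linked pair is a whole component.
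\end{itemize}

Given an inner faithful action, (C1) follows as in rank one. By \eqref{eq:serre}, the other relations become
\begin{equation}\label{eq:link}
\bigl((1-q_{ij})w_iw_j-\lambda_{ij}\bigr)(1-g_ig_j)=0.
\end{equation}
This gives the second clause of $(*)$, and shows that $w_iw_j\in\kk^\times$ for linked $i,j$. Both kinds of edge satisfy $q_{ii}q_{jj}=1$.

Suppose a third vertex $l$ is joined to one member of a linked pair $i,j$. Since $q_{li}q_{lj}=1$, it is joined to both. The triangle forces $q_{ii}=q_{jj}=q_{ll}=-1$, so $g_i,g_j,g_l$ are involutions. If $l$ is linked to neither, then $g_i=g_l=g_j$, so $g_ig_j=1$. If it is linked to both, then $w_i^2\in\kk$. If it is linked to just one, say $i$, then $(g_l,\chi_l)=(g_j,\chi_j)$ and $w_l/w_j\in\kk$. The first case contradicts linking, and the other two contradict Lemma~\ref{lem:faithful}.

Conversely, assume $(*)$. Choose independent $w_i$, and for each linked pair $i<j$ replace $w_j$ by $\lambda_{ij}/((1-q_{ij})w_i)$. Then all the relations hold. Independence persists, because $I_{g_j,\chi_j}=\{j\}$. Indeed, vertices with equal grouplikes are joined, and $(g_i,\chi_i)=(g_j,\chi_j)$ would give $n_i=2$ and $g_ig_j=1$.

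Under $(*)$, a linked pair generates a quotient of $u'_\zeta(\mf{gl}_2)$, and the other components are as in Theorem~\ref{thm:A1}. Comparing presentations, $H'$ is the tensor product of these algebras modulo a group of grouplikes. These grouplikes are killed by every $\chi_i$, so they are central. Conversely, every such quotient has a presentation satisfying $(*)$, so it is Galois-theoretical. Since $(*)$ is the same condition for $H'$ as for $H$, the theorem follows.
\end{proof}

\subsection{Types A$_2$, B$_2$ and G$_2$}
The next result appears in \cite{EW2} for A$_2$ with $n\ge5$ and for B$_2$ with $n\ne5$. Our proof does not use the classification of liftings.

\begin{theorem}
A Galois-theoretical lifting $H$ of type A$_2$, B$_2$ or G$_2$ is coradically graded.
\end{theorem}

\begin{proof}
Fix an inner faithful action, and keep the notation of Section~\ref{sec:rank2}. Let $P\in T$ be homogeneous and skew-primitive, with $g_P\ne1$ and with $(g_P,\chi_P)$ different from both $(g_l,\chi_l)$. The last condition is automatic if $\chi_P(g_P)=1$. The image of $P$ in $H$ is then a multiple of $1-g_P$, so $P(w)\in\kk$. Since $w_i^n\notin\kk$, taking $P=x_i^n$ proves (C1).

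Suppose (C2) fails for $(1,2)$, and take $P=s_{12}$. The equality $(g_P,\chi_P)=(g_2,\chi_2)$ would give $g_1^2=1$. The equality $(g_P,\chi_P)=(g_1,\chi_1)$ would give $q_{12}q_{21}=q_{11}^{-2}$. Both are impossible, so $w_1^2w_2\in\kk^\times$, and hence $\chi_2=\chi_1^{-2}$. With $\zeta=q_{11}$, equation \eqref{eq:cartan} now gives $q_{21}=\zeta$, $q_{22}=\zeta^{-2}$ and $n=2r+1$.

Next take $P=s_{21}$. Here $g_P^2=g_1^2g_2\ne1$, the character $\chi_P=\chi_1^{-n}$ kills $g_P$, and $c_{21}=\prod_{t=0}^r(1-\zeta^{1-2t})\ne0$. So $w_2^{r+1}w_1\in\kk^\times$. It follows that $w_1^n\in\kk$, a contradiction.

Thus (C2) holds for $(1,2)$, and so for $(2,1)$ by the proof of Theorem~\ref{thm:rank2}. By Proposition~\ref{prop:ideal}, $\cI$ acts by zero. The Hopf ideal that it generates in $H$ therefore vanishes. So $H$ is a quotient of $\gr H$, and the two have the same dimension.
\end{proof}

\section{Small quantum groups and their twists}\label{sec:small}

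Let $\mf g$ be semisimple of rank $\theta$, with symmetrized Cartan matrix $(d_ia_{ij})$. Let $q$ have odd order $m\ge3$, with $m>3$ if G$_2$ occurs. The grouplikes of $u_q(\mf g)$ form the group $G=(\Z/m)^\theta$ with basis $k_i$, and $\chi_j(k_i)=q^{d_ia_{ij}}$. The elements $e_i$ and $k_if_i$ are $(k_i,1)$-skew-primitive, of weights $\chi_i$ and $\chi_i^{-1}$.

\begin{proposition}
The algebra $\gr u_q(\mf g)$ is never Galois-theoretical. Each of $u_q(\mf g)$ and $u_q^{\ge0}(\mf g)$ is Galois-theoretical if and only if every simple factor of $\mf g$ is $\mf{sl}_2$.
\end{proposition}

\begin{proof}
In an inner faithful action all the $w_i$ are nonzero. In $\gr u_q(\mf g)$, the elements $x=e_1$ and $y=k_1f_1$ satisfy $xy=q^{-2d_1}yx$. This contradicts \eqref{eq:serre}, since $q^{2d_1}\ne1$ and $k_1^2\ne1$.

If some $a_{ij}=-1$, then the Serre relation for $e_i,e_j$ contradicts \eqref{eq:serre}, since $c_{ij}=(1-q^{-d_i})(1-q^{d_i})\ne0$ and $k_i^2k_j\ne1$. Otherwise $\mf g$ is a sum of copies of $\mf{sl}_2$, and Theorems~\ref{thm:A1} and~\ref{thm:liftA1} apply.
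\end{proof}

\begin{proposition}\label{prop:twists}
Let $\mf g$ be simple, and let $m$ be prime to $\det(a_{ij})$, and to $3$ in type G$_2$. Count twists $J$ coming from $G$ up to gauge equivalence.
\begin{enumerate}
\item[(a)] The number of $J$ for which $u_q^{\ge0}(\mf g)^J$ is Galois-theoretical is $2^{\theta-1}$ if the Dynkin diagram has no edge of multiplicity $(m-1)/2$. Otherwise it is larger.
\item[(b)] Some $u_q(\mf g)^J$ is Galois-theoretical if and only if $\mf g=\mf{sl}_{\theta+1}$. There are then two such $J$ if $\theta\ge2$, and one if $\theta=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\chi_i$ form a basis of $\widehat G$. So twists correspond bijectively to matrices $(q_{ij})$ of $m$-th roots of unity with $q_{ii}=q^{2d_i}$ and $q_{ij}q_{ji}=q^{2d_ia_{ij}}$. Condition (C1) always holds.

(a). The matrices with $q_{ij}=1$ or $q_{ji}=1$ for every pair $i\ne j$ correspond to the $2^{\theta-1}$ orientations of the Dynkin diagram. They satisfy (C2) by Remark~\ref{rem:factors}. Any other solution of (C2) has a pair with $q_{ij},q_{ji}\ne1$. If this pair is an edge of multiplicity $r$, then $m=2r+1$ by Theorem~\ref{thm:rank2}. If it is not an edge, then \eqref{eq:edge} shows that $m$ divides $d_i+d_j\le4$. So $m=3$; also $\theta\ge3$, so the diagram has an edge of multiplicity $1$.

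Conversely, let $a_{ij}=-1$, $a_{ji}=-r$ and $m=2r+1$, so that $q_{jj}=q_{ii}^{-2}$. Put $q_{ij}=q_{ii}$, $q_{ji}=q_{ii}^{-2}$, and $q_{il}=q_{jl}=1$ for $l\ne i,j$. For each remaining pair, set one of its two entries equal to $1$. Every $\chi_l$ kills $g_i^2g_j$, so $g_i^2g_j=1$. By Theorem~\ref{thm:rank2} and Remark~\ref{rem:factors}, this further twist satisfies (C2).

(b). Put $x_i=e_iu_{\chi_i}$ and $y_i=k_if_iu_{\chi_i}^{-1}$, as in Section~\ref{sub:twists}. These have data $(g_i,\chi_i)$ and $(h_i,\chi_i^{-1})$, where $\chi_j(g_i)=q_{ij}$ and $\chi_j(h_i)=q_{ji}$. The defining relations of $u_q(\mf g)^J$ become the Nichols relations among the $x_i$, those among the $y_i$, and
\begin{equation}\label{eq:cross}
x_iy_j-q_{ij}^{-1}y_jx_i=\delta_{ij}\lambda_i(1-g_ih_i),\qquad\lambda_i\in\kk^\times.
\end{equation}

Suppose this algebra is Galois-theoretical, and write $i\to j$ if $i\ne j$ and $q_{ij}\ne1$. By \eqref{eq:serre}, $i\to j$ implies $g_ih_j=1$. Applying $\chi_i$ and $\chi_j$ gives $q_{ij}=q_{ii}^{-1}=q_{jj}^{-1}$. Comparison with $q_{ij}q_{ji}=q^{2d_ia_{ij}}$ shows that nonadjacent vertices carry no arrow and adjacent ones carry at least one. Adjacent vertices then have $d_i=d_j$, so the diagram is simply laced and each edge carries exactly one arrow.

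If $i\to j$ and $i\to l$ with $j\ne l$, then $h_j=h_l$, so $q_{lj}=q_{ll}\ne1$. This is impossible, as $j$ and $l$ are not adjacent. Likewise $j\to i$ and $l\to i$ would give $g_j=g_l$ and $q_{jl}\ne1$. So the diagram is A$_\theta$, with all arrows pointing the same way.

Conversely, take such an orientation, numbered so that $i\to i+1$. Then $\chi_l(g_ih_{i+1})=q_{il}q_{l,i+1}=1$ for all $l$, so $g_ih_{i+1}=1$. Choose nonzero $w_i\in L_{\chi_i}$ for $x_i$, and use $\lambda_i/((1-q_{ii}^{-1})w_i)$ for $y_i$. The relations \eqref{eq:cross} hold by \eqref{eq:serre}. The Nichols relations hold by Remark~\ref{rem:factors} and Proposition~\ref{prop:ideal}. The weights $\chi_i^{\pm1}$ are distinct, so the action is inner faithful by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{remark}\label{rem:count}
Section~7 of the arXiv text of \cite{EW2} states the count $2^{\theta-1}$ without exception. Proposition~\ref{prop:twists}(a) determines exactly when that statement is true. It fails, for example, for A$_3$ with $m=3$, B$_2$ with $m=5$, and G$_2$ with $m=7$, where a twist can produce case (ii) of Theorem~\ref{thm:rank2}.
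\end{remark}

\section{Further directions}\label{sec:further}

The proof of Proposition~\ref{prop:ideal} uses only that each homogeneous generator $P$ of $\cI$ is skew-primitive in $U$ or has $g_P=1$. It would be interesting to know which Nichols algebras of diagonal type, outside Hypothesis~\ref{hyp}, can be treated in the same way.

\end{document}
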